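\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Coro}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\mbz}{\mathbb Z}
\newcommand{\mbn}{\mathbb N}
\newcommand{\mbq}{\mathbb Q}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\iy}{\infty}
\newcommand{\U}{\mathbf U}
\newcommand{\V}{\mathbf V}
\newcommand{\bS}{\boldsymbol{\mathcal S}}
\newcommand{\bK}{\boldsymbol{\mathcal K}}
\newcommand{\bH}{\boldsymbol{\mathcal H}}
\newcommand{\sT}{\mathcal T}
\newcommand{\Og}{\Omega}
\newcommand{\og}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ot}{\otimes}
\newcommand{\be}{\boldsymbol e}
\newcommand{\bj}{\mathbf j}
\newcommand{\bt}{\mathbf t}
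\newcommand{\bz}{\mathbf 0}
\newcommand{\bsi}{\boldsymbol\sigma}
\newcommand{\ttm}{\mathtt m}
\newcommand{\tK}{\widetilde K}
\newcommand{\lr}[1]{\langle #1\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ro}{ro}
\DeclareMathOperator{\co}{co}

\begin{document}
\title[Polarization and quantum $\gl_\iy$]{Polarization, quantum $\gl_\iy$ and infinite $q$-Schur algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\zeta_r$ be the homomorphism from quantum $\gl_\iy$ to the infinite $q$-Schur algebra given by the action on the $r$-fold tensor space. Du and Fu found a presentation and a Beilinson--Lusztig--MacPherson type realization of its image, and showed that $\zeta_r$ is not onto. We give a short, self-contained proof of these results. The kernel is determined by a polarization argument which works directly with the defining relations, and the image by counting the moves of letters in a word. The proof needs no PBW theorem, no complete reducibility theorem and no Schur--Weyl duality in finite rank. The classification of polynomial representations follows.
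\end{abstract}
\maketitle

\section{Introduction}

For finite $n$, quantum $\gl_n$ maps onto the $q$-Schur algebra, the commutant of the Hecke algebra on tensor space \cite{Ji}. Beilinson, Lusztig and MacPherson (BLM) \cite{BLM} constructed the quantum group from these quotients, and presentations of the quotients were found in \cite{DG,DP}. The quantum group $\U$ of $\gl_\iy$ (see, e.g., \cite{LS}) behaves differently. Du and Fu \cite{DF} proved that its image $\U(\iy,r)$ on the $r$-fold tensor space is a proper subalgebra of the infinite $q$-Schur algebra $\bS(\iy,r)$. They identified this subalgebra with a space $\V(\iy,r)$ of BLM type and presented it by generators and relations \cite[Theorems 4.7 and 5.4]{DF}. These statements are collected in Theorem \ref{main} below, and the purpose of this paper is to prove them simply.

The difficult part is the presentation. In \cite{DF} it is obtained from the Borel subalgebras of \cite{DP}, a straightening induction on monomials, a determinant from \cite{DFW} and the triangular relation of \cite{BLM}. The shortest alternative known to us is to adapt the method of Doty \cite{Do} and Doty--Giaquinto--Sullivan \cite[\S2]{DGS} to each finite rank subalgebra. One then uses the triangular decomposition and the PBW theorem to see that the presented algebra is finite dimensional, complete reducibility to see that it is semisimple, and highest weight theory to find its simple modules in tensor space.

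We replace all of this by one observation (Proposition \ref{polar}). Think of a weight with nonnegative entries as a collection of letters. Since the rank is infinite, there are always unused indices. Move one letter of a weight vector $m$ out to an unused index. The operators which bring it back span a copy of the natural module, so the letter returns as a tensor factor. After all letters have been treated, $m$ has been exhibited as the image of a tensor under a homomorphism of modules over a finite rank subalgebra. Whatever kills tensor space therefore kills $m$.

Moving letters to auxiliary indices and back is the classical device of polarization, or Capelli's auxiliary variables; see \cite{We,BT}. Itoh \cite{It} proves Jimbo's duality by a related removal and restoration of tensor factors. The operators we use are the $q$-commutators of \cite{Ji}, regarded as a vector operator (cf.\ \cite{GI}). What seems to be new is their use on an arbitrary module to determine the kernel. For the image we follow the triangularity strategy of \cite{BLM}, but we prove the triangular relation by a direct count, without flags or multiplication formulas. The only facts assumed in the proof of Theorem \ref{main} are the Hopf structure of $\U$, the commuting action of the Hecke algebra, and the standard basis of the Hecke algebra. We work over $\mbq(v)$ and do not discuss the integral forms or highest weight modules also studied in \cite{DF}.

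The definitions and the main theorem are in \S2. The presentation is proved in \S3, and the realization and non-surjectivity in \S4; these two sections are independent. In \S5 we deduce the classification of polynomial representations.

\medskip
\noindent{\bf Some notations and conventions.}
The ground field is $\mbq(v)$, with $v$ an indeterminate, and $[k]=(v^k-v^{-k})/(v-v^{-1})$. The letter $\eta$ always denotes a \emph{finite} interval $[a,b]$ of $\mbz$. We write $\mbz^\iy$ and $\mbn^\iy$ for the sets of finitely supported sequences indexed by $\mbz$, and $\Xi(\iy)$ for the set of finitely supported $\mbz\times\mbz$ matrices over $\mbn$. The unit vectors and matrix units are $\be_i$ and $E_{i,j}$. Sequences are compared entrywise, and $\la\cdot\bj=\sum_i\la_ij_i$. The sum of all entries of $\la$ or $A$ is $|\la|$ or $|A|$. The row sums, column sums and off-diagonal part of $A$ are $\ro(A)$, $\co(A)$ and $A^\pm$. Put
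\begin{gather*}
\La(\iy,r)=\{\la\in\mbn^\iy\mid |\la|=r\},\qquad
\Xi(\iy,r)=\{A\in\Xi(\iy)\mid |A|=r\},\\
\Xi^\pm(\iy)=\{A\in\Xi(\iy)\mid A=A^\pm\}.
\end{gather*}
Replacing $\iy$ by $\eta$ in any of these symbols gives the subset of elements supported in $\eta$, or in $\eta\times\eta$.

\section{Quantum $\gl_\iy$ and infinite $q$-Schur algebras}

\begin{Def}\label{defU}
The algebra $\U=\U(\iy)$ has generators $E_i,F_i,K_i^{\pm1}$ $(i\in\mbz)$ and the following relations, in which $\tK_i=K_iK_{i+1}^{-1}$.
\begin{itemize}
\item[(a)] $K_iK_j=K_jK_i$ and $K_iK_i^{-1}=K_i^{-1}K_i=1$;
\item[(b)] $K_iE_j=v^{\delta_{i,j}-\delta_{i,j+1}}E_jK_i$ and $K_iF_j=v^{\delta_{i,j+1}-\delta_{i,j}}F_jK_i$;
\item[(c)] $E_iF_j-F_jE_i=\delta_{i,j}(\tK_i-\tK_i^{-1})/(v-v^{-1})$;
\item[(d)] $E_iE_j=E_jE_i$ and $F_iF_j=F_jF_i$ if $|i-j|>1$;
\item[(e)] $E_i^2E_j-[2]E_iE_jE_i+E_jE_i^2=0=F_i^2F_j-[2]F_iF_jF_i+F_jF_i^2$ if $|i-j|=1$.
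\end{itemize}
\end{Def}

It is a Hopf algebra with $\Delta(K_i)=K_i\ot K_i$ and
\[
\Delta(E_i)=E_i\ot\tK_i+1\ot E_i,\qquad \Delta(F_i)=F_i\ot1+\tK_i^{-1}\ot F_i.
\]
For $\eta=[a,b]$, let $\U_\eta$ be the Hopf subalgebra generated by $E_i,F_i$ $(a\le i<b)$ and $K_i^{\pm1}$ $(i\in\eta)$. Then $\U$ is the union of the $\U_\eta$. A vector in a $\U_\eta$-module has \emph{weight} $\la\in\mbz^\eta$ if each $K_i$, $i\in\eta$, acts on it by $v^{\la_i}$. The module is \emph{polynomial} if it is spanned by vectors with weights in $\mbn^\eta$.

The natural module $\Og$ has a basis $\{\og_i\}_{i\in\mbz}$ with
\[
K_j\og_i=v^{\delta_{i,j}}\og_i,\qquad E_j\og_i=\delta_{j+1,i}\,\og_j,\qquad F_j\og_i=\delta_{i,j}\,\og_{j+1}.
\]
As a $\U_\eta$-module, it is the direct sum of $\Og_\eta=\operatorname{span}\{\og_i\}_{i\in\eta}$ and the trivial modules $\mbq(v)\og_i$, $i\notin\eta$.

Fix $r\ge1$. The space $\Og^{\ot r}$ has the basis $\og_x=\og_{x_1}\ot\cdots\ot\og_{x_r}$ indexed by words $x\in\mbz^r$. The weight of $x$ is the element of $\La(\iy,r)$ recording how often each letter occurs. Let $T_\mu$ be the span of the $\og_x$ with $x$ of weight $\mu$, and write $\og^\mu=\og_x$ for the (weakly) increasing word $x$ of weight $\mu$. The Hecke algebra $\bH$ of the symmetric group $\mathfrak S_r$ acts on the right. With $s_k=(k,k+1)$, its generators act by
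\[
\og_x\sT_k=\begin{cases}
\og_{xs_k},&x_k<x_{k+1},\\
v\,\og_x,&x_k=x_{k+1},\\
(v-v^{-1})\og_x+\og_{xs_k},&x_k>x_{k+1}.
\end{cases}
\]
The two actions commute \cite{Ji}, which gives a homomorphism
\[
\zeta_r:\U\longrightarrow\bS(\iy,r):=\End_{\bH}(\Og^{\ot r}).
\]
Its target is the \emph{infinite $q$-Schur algebra}, and its image is denoted by $\U(\iy,r)$.

The \emph{type} of a pair of words $(y,x)$ is the matrix whose $(i,j)$ entry is $\#\{p\mid y_p=i,\ x_p=j\}$. Put
\[
\kappa(y,x)=\#\{(p,p')\mid p<p',\ x_p=x_{p'},\ y_p<y_{p'}\}.
\]
The next lemma describes the basis of \cite{DJ91} in terms of words.

\begin{Lem}\label{basis}
Let $A\in\Xi(\iy,r)$ and let $x$ be the increasing word of weight $\co(A)$. There is a unique $[A]\in\bS(\iy,r)$ which kills $T_\mu$ for $\mu\ne\co(A)$ and satisfies
\begin{equation}\label{A}
[A]\,\og_x=\sum_{y:\ (y,x)\text{ has type }A}v^{-\kappa(y,x)}\og_y.
\end{equation}
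The elements of $\bS(\iy,r)$ are, uniquely, the sums $\sum_A\beta_A[A]$ having finitely many nonzero terms for each value of $\co(A)$.
\end{Lem}

\begin{proof}
Let $x$ be increasing of weight $\mu$. The $\bH$-module $T_\mu$ is generated by $\og_x$, and its dimension is the index of the stabilizer of $x$ in $\mathfrak S_r$. So it is induced from the character $\sT_k\mapsto v$ of the corresponding parabolic subalgebra. Hence $\bH$-maps $T_\mu\to\Og^{\ot r}$ correspond to vectors $z=\sum z_y\og_y$ with $z\sT_k=vz$ whenever $x_k=x_{k+1}$. For each such $k$, this equation says that $z_{ys_k}=vz_y$ whenever $y_k<y_{k+1}$. The words $y$ for which $(y,x)$ has a given type form one orbit of the stabilizer. On that orbit, $z_y=v^{-\kappa(y,x)}$ is the only solution up to a scalar.
\end{proof}

Let $\bK(\iy,r)$ be the set of finite sums $\sum\beta_A[A]$. Let $\widehat\bK(\iy,r)$ be the set of sums in $\bS(\iy,r)$ which also have finitely many nonzero terms for each value of $\ro(A)$. For $A\in\Xi^\pm(\iy)$ and $\bj\in\mbz^\iy$, put
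\[
A(\bj,r)=\sum_{\la\in\La(\iy,r-|A|)}v^{\la\cdot\bj}[A+\diag(\la)],
\]
and let $\V(\iy,r)$ be the span of these elements. With $K^\bj=\prod_iK_i^{j_i}$, we have
\begin{equation}\label{gens}
\zeta_r(E_i)=E_{i,i+1}(\bz,r),\quad \zeta_r(F_i)=E_{i+1,i}(\bz,r),\quad \zeta_r(K^\bj)=0(\bj,r).
\end{equation}
It suffices to check this on increasing words. There $E_i$ changes one letter $i+1$ to $i$, with a factor $v^{-1}$ for each later letter $i+1$. Likewise $F_i$ changes one letter $i$ to $i+1$, with a factor $v^{-1}$ for each earlier letter $i$. Both agree with \eqref{A}, and the case of $K^\bj$ is clear.

\begin{Rem}
Our $[A]$ is the element so denoted in \cite{BLM,DF}, under the usual identification of the convolution algebra of flags with Hecke endomorphisms \cite{Du}. Indeed, in the notation of \cite[\S5]{DF}, identify $\og^\mu$ with $v^{-l_\mu}x_\mu$, where $l_\mu=\sum_i\binom{\mu_i}2$. The standard element $\phi^w_{\la\mu}$ with matrix $A$ sends $\og^\mu$ to $v^{l_\la-l_\mu}\sum_yv^{\operatorname{inv}(y)}\og_y$, summed as in \eqref{A}, where $\operatorname{inv}$ counts inversions. Counting pairs of positions gives $\operatorname{inv}(y)+\kappa(y,x)=d_A+l_\mu-l_\la$, with $d_A=\sum_{i\ge k,\,j<l}a_{ij}a_{kl}$. Thus $[A]=v^{-d_A}\phi^w_{\la\mu}$.
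\end{Rem}

We need two more families of elements of $\U$. For $A\in\Xi^\pm(\iy)$ and $k<l$, define the \emph{blocks}
\[
P_{kl}=E_k^{(a_{kl})}E_{k+1}^{(a_{kl})}\cdots E_{l-1}^{(a_{kl})},\qquad
Q_{lk}=F_{l-1}^{(a_{lk})}\cdots F_{k+1}^{(a_{lk})}F_k^{(a_{lk})},
\]
where $X^{(n)}=X^n/([1]\cdots[n])$. Let $E^{(A^+)}$ be the product of the $P_{kl}$ with $(l,k)$ decreasing lexicographically from left to right. Let $F^{(A^-)}$ be the product of the $Q_{lk}$ with $(l,k)$ increasing. Next, for $\bt\in\mbn^\iy$, put
\[
p_\bt=\prod_{i\in\mbz}(K_i-1)(K_i-v)\cdots(K_i-v^{t_i-1}),
\]
and let $J_r$ be the two-sided ideal generated by the $p_\bt$ with $|\bt|=r+1$. If $\bt,\la\in\mbn^\eta$, then $p_\bt$ acts on vectors of weight $\la$ by a scalar $p_\bt(\la)$, and
\begin{equation}\label{pt}
p_\bt(\la)\ne0\iff\la\ge\bt.
\end{equation}

\begin{Thm}[Du--Fu]\label{main}
Let $r\ge1$.

$(1)$ The kernel of $\zeta_r$ is $J_r$. That is, $\U(\iy,r)$ is presented by the generators and relations of Definition \ref{defU} together with $p_\bt=0$ for $|\bt|=r+1$.

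$(2)$ We have $\U(\iy,r)=\V(\iy,r)$. Each of the families
\[
\{A(\bj,r)\}\qquad\text{and}\qquad\{\zeta_r(E^{(A^+)}K^\bj F^{(A^-)})\},
\]
indexed by $A\in\Xi^\pm(\iy)$ and $\bj\in\mbn^\iy$ with $|A|+|\bj|\le r$, is a basis of this algebra.

$(3)$ We have $\bK(\iy,r)\subseteq\U(\iy,r)\subseteq\widehat\bK(\iy,r)\subsetneq\bS(\iy,r)$. In particular, $\zeta_r$ is not surjective.
\end{Thm}

The relation $p_{(r+1)\be_i}=0$ makes $K_i^{-1}$ a polynomial in $K_i$. So the generators $K_i^{-1}$ may be omitted in (1), as they are in \cite{DF}.

\section{Polarization and the presentation of $\U(\iy,r)$}

We first show that $E_c$ is the last component of a vector operator.

\begin{Lem}\label{vector}
Let $\eta=[a,c]$ and let $M$ be a $\U_{[a,c+1]}$-module. There is a $\U_\eta$-homomorphism $\varphi:M\ot\Og_\eta\to M$ with $\varphi(m\ot\og_c)=E_cm$ for all $m\in M$.
\end{Lem}

\begin{proof}
Let $\U_\eta$ act on $Y=\U_{[a,c+1]}$ by the adjoint action $u*X=\sum u_{(2)}XS^{-1}(u_{(1)})$, where $S$ is the antipode. Explicitly, $K_j*X=K_jXK_j^{-1}$ and
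\[
E_j*X=E_jX-\tK_jX\tK_j^{-1}E_j,\qquad F_j*X=(F_jX-XF_j)\tK_j.
\]
Since $uX=\sum(u_{(2)}*X)u_{(1)}$, the map $M\ot Y\to M$, $m\ot X\mapsto Xm$, is a $\U_\eta$-homomorphism. It remains to find a homomorphism $\Og_\eta\to Y$ sending $\og_c$ to $E_c$.

Write $y_c$ for $E_c$ regarded as a vector of $Y$, and omit the symbol $*$. The index $j$ ranges over $[a,c-1]$. Relations (b)--(e) say that $y_c$ has weight $\be_c$ and that
\[
F_jy_c=0,\qquad E_jy_c=0\quad(j<c-1),\qquad E_{c-1}^2y_c=0\quad(\text{if }a<c).
\]
Put $y_i=E_iy_{i+1}$ for $a\le i<c$, a vector of weight $\be_i$. We check that $\og_i\mapsto y_i$ is a homomorphism. (This is a small case of the standard presentation of simple modules \cite[5.15]{Ja}.)

(i) If $j<i-1$, then $E_jy_i=0$, because $E_j$ commutes with $E_i,\dots,E_{c-1}$ and kills $y_c$.

(ii) If $j\ge i$, then $E_jy_i=0$. We use downward induction on $i$, the case $i=c-1$ being given. For $i\le c-2$ we have $E_iy_{i+2}=0$ by (i). Relation (e) then gives $E_iy_i=E_i^2E_{i+1}y_{i+2}=0$ and
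\[
[2]E_{i+1}y_i=[2]E_{i+1}E_iE_{i+1}y_{i+2}=E_iE_{i+1}y_{i+1}=0.
\]
For $j>i+1$ we have $E_jy_i=E_iE_jy_{i+1}=0$.

(iii) We have $F_jy_i=\delta_{i,j}y_{j+1}$, again by downward induction. Indeed, (c) gives $F_jy_i=E_iF_jy_{i+1}+\delta_{i,j}y_{i+1}$. The first term is zero unless $j=i+1$, and then it is $E_iy_{i+2}=0$.
\end{proof}

\begin{Prop}\label{polar}
Let $a\le b$ and $s\ge0$. Let $M$ be a polynomial $\U_{[a,b+s]}$-module, and let $m\in M$ have weight $\la\in\La([a,b],s)$. Then there is a $\U_{[a,b]}$-homomorphism $\Og_{[a,b]}^{\ot s}\to M$ sending $\og^\la$ to $m$.
\end{Prop}

\begin{proof}
No weight of $M$ has a negative entry. Hence, by (c), a vector $n$ of weight $\nu$ with $\nu_{j+1}=0$ satisfies
\begin{equation}\label{EF}
E_jn=0,\qquad E_jF_jn=[\nu_j]\,n.
\end{equation}
In the same way $F_jn=0$ if $\nu_j=0$. So for $s=0$ the vector $m$ generates a trivial module, and we are done.

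Let $s>0$, put $c=b+s-1$, and let $i$ be the largest index with $\la_i>0$. Move one letter from $i$ to $c+1$ by setting
\[
m'=F_c\cdots F_{i+1}F_im.
\]
This vector has weight $\la-\be_i+\be_{c+1}$. Repeated use of \eqref{EF} gives
\[
E_iE_{i+1}\cdots E_c\,m'=[\la_i]\,m,\qquad E_jm'=0\quad(i\le j<c).
\]
By the second equation, $m'\ot\og_i=E_i\cdots E_{c-1}(m'\ot\og_c)$. So the map $\varphi$ of Lemma \ref{vector} satisfies $\varphi(m'\ot\og_i)=[\la_i]\,m$.

For the subalgebra $\U_{[a,c]}$, the vector $m'$ has weight $\la-\be_i\in\La([a,b],s-1)$. By induction there is a $\U_{[a,b]}$-homomorphism $\psi:\Og_{[a,b]}^{\ot(s-1)}\to M$ with $\psi(\og^{\la-\be_i})=m'$. Since $\og^\la=\og^{\la-\be_i}\ot\og_i$, the map $[\la_i]^{-1}\varphi\circ(\psi\ot1)$ is the one required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
By \eqref{pt}, the ideal $J_r$ kills $\Og^{\ot r}$. Conversely, let $u\in\ker\zeta_r$, say $u\in\U_{[a,b_0]}$. We show that $u$ kills the left module $M=\U/J_r$.

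The relation $p_{(r+1)\be_i}=0$ makes $K_i$ diagonalizable on $M$, with eigenvalues among $1,v,\dots,v^r$. So $M$ is a polynomial $\U_\eta$-module for every $\eta$. By \eqref{pt}, its weights $\nu$ satisfy $|\nu|\le r$.

Take $\eta=[a,b_0+r(r+1)]$, and let $m\in M$ have weight $\nu$. The indices of $\eta$ beyond $b_0$ form $r+1$ disjoint intervals of length $r$, and $\nu$ vanishes on one of them, say $[b+1,b+r]$. Put $s=\nu_a+\dots+\nu_b\le r$. By Proposition \ref{polar}, $m$ lies in a $\U_{[a,b]}$-homomorphic image of $\Og_{[a,b]}^{\ot s}$. The latter module embeds in $\Og^{\ot r}$ by $z\mapsto z\ot\og_{b+1}^{\ot(r-s)}$, so it is killed by $u\in\U_{[a,b]}$. Thus $um=0$. Such vectors $m$ span $M$, and hence $u\in J_r$.
\end{proof}

\section{The BLM type realization of $\U(\iy,r)$}

Fix $\eta$. For $B\in\Xi(\eta)$ with $|B|\le r$, put
\[
\lr B=\sum_\delta[B+\diag(\delta)],
\]
summed over all $\delta\in\La(\iy,r-|B|)$ which vanish on $\eta$. These elements are linearly independent. Let $L_\eta$ be their span. We shall prove that $\zeta_r(\U_\eta)=L_\eta$.

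\begin{Lem}\label{interp}
$(1)$ For $d\ge0$, the functions $\la\mapsto v^{\la\cdot\bj}$ with $\bj\in\mbn^\eta$ and $|\bj|\le d$ form a basis of the space of all functions on $\{\la\in\mbn^\eta\mid|\la|\le d\}$.

$(2)$ The elements $A(\bj,r)$ with $A\in\Xi^\pm(\eta)$ and $\bj\in\mbz^\eta$ lie in $L_\eta$. Those with $\bj\in\mbn^\eta$ and $|A|+|\bj|\le r$ form a basis of $L_\eta$.
\end{Lem}

\begin{proof}
The span of the functions in (1) contains $\la\mapsto p_\bt(\la)$ for $\bt\in\mbn^\eta$, $|\bt|\le d$. These form a basis, since their matrix of values is triangular by \eqref{pt}. Counting gives (1). Part (2) follows, because
\[
A(\bj,r)=\sum_{\la\in\mbn^\eta,\ |\la|\le r-|A|}v^{\la\cdot\bj}\lr{A+\diag(\la)}.\qedhere
\]
\end{proof}

\begin{Lem}\label{local}
Let $u\in\U_\eta$. For $0\le s\le r$, write the action of $u$ on $\Og_\eta^{\ot s}$ as $\sum_{B\in\Xi(\eta,s)}\beta_B[B]$, using Lemma \ref{basis}. Then $\zeta_r(u)=\sum_{|B|\le r}\beta_B\lr B\in L_\eta$.
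\end{Lem}

\begin{proof}
An increasing word factors as $x^-x^0x^+$, with letters below, in and above $\eta$ respectively. Let $\delta$ be the weight of $x^-x^+$, and let $B\in\Xi(\eta)$ with $|B|$ equal to the length of $x^0$. By \eqref{A},
\begin{equation}\label{loc}
[B+\diag(\delta)](\og_{x^-}\ot z\ot\og_{x^+})=\og_{x^-}\ot[B]z\ot\og_{x^+}
\end{equation}
for $z=\og_{x^0}$. On the other hand, $u(\og_{x^-}\ot z\ot\og_{x^+})=\og_{x^-}\ot uz\ot\og_{x^+}$, since the letters outside $\eta$ span trivial $\U_\eta$-modules. So the two sides of the asserted formula agree on increasing words, and these generate $\Og^{\ot r}$ over $\bH$.
\end{proof}

For a matrix $A$ and $i<j$, put
\[
\sigma_{ij}(A)=\sum_{k\le i,\ l\ge j}a_{kl},\qquad \sigma_{ji}(A)=\sum_{k\le i,\ l\ge j}a_{lk}.
\]
These numbers determine $A^\pm$ by inclusion--exclusion. Write $B\prec A$ if $B^\pm\ne A^\pm$ and $\sigma_{ij}(B)\le\sigma_{ij}(A)$ for all $i\ne j$; this is a strict partial order. Let $\bsi(A)$ be the sequence with entries $a_{ii}+\sum_{k<i}(a_{ik}+a_{ki})$. Note that $|\bsi(A)|=|A|$.

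For $\la\in\mbn^\eta$ with $|\la|\le r$, the element $1_\la=\lr{\diag(\la)}$ is the projection onto the $\U_\eta$-weight space of weight $\la$. It lies in $\zeta_r(\U_\eta)$ by Lemma \ref{interp}(1). For $A\in\Xi^\pm(\eta)$, put
\[
\ttm^{(A,\la)}=\zeta_r(E^{(A^+)})\,1_\la\,\zeta_r(F^{(A^-)})\in\zeta_r(\U_\eta).
\]
The following is a form of the triangular relation of \cite{BLM}.

\begin{Lem}\label{tri}
Modulo the span of the $\lr B$ with $B\prec A$, the element $\ttm^{(A,\la)}$ is a nonzero multiple of $\lr{A+\diag(\la-\bsi(A))}$ if $\la\ge\bsi(A)$, and is zero otherwise.
\end{Lem}

\begin{proof}
By Lemma \ref{local}, $\ttm^{(A,\la)}=\sum\beta_B\lr B$. Fix $B$, and choose words $x,y$, with $x$ increasing, such that the type of $(y,x)$ is one of the matrices $B+\diag(\delta)$ occurring in $\lr B$. Then $\beta_B\ne0$ if and only if $\og_y$ occurs in $\ttm^{(A,\la)}\og_x$.

On any word, $E_i$ acts as the sum of all \emph{moves} changing one letter $i+1$ to $i$, each weighted by a power of $v$. Similarly $F_i$ changes one $i$ to $i+1$. A nonempty sum of powers of $v$ is nonzero. So $\beta_B\ne0$ if and only if some sequence of moves prescribed by $E^{(A^+)}F^{(A^-)}$ leads from $x$ to $y$ and has weight $\la$ on $\eta$ when the $F$-moves are finished.

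Suppose there is such a sequence, and let $i<j$ lie in $\eta$. There are $\sigma_{ij}(B)$ positions $p$ with $x_p\ge j$ and $y_p\le i$. Each of them is moved by $E_{j-1}$ and, no earlier, by $E_i$. The first of these moves belongs to a block $P_{kl}$ with $l\ge j$. The blocks act in order of increasing $l$, so the second belongs to a block with $l\ge j$ and $k\le i$. Such blocks contain $\sigma_{ij}(A)$ moves $E_i$ in all. Hence $\sigma_{ij}(B)\le\sigma_{ij}(A)$. Similarly, a position with $x_p\le i$ and $y_p\ge j$ is moved by $F_i$ and, no earlier, by $F_{j-1}$. The blocks $Q_{lk}$ act in order of decreasing $l$, so the move $F_i$ belongs to a block with $l\ge j$ and $k\le i$. Hence $\sigma_{ji}(B)\le\sigma_{ji}(A)$. Thus $B\prec A$ or $B^\pm=A$.

Now let $B^\pm=A$. After the $F$-moves, the weight on $\eta$ is necessarily
\[
\co(B)+\sum_{k<l}a_{lk}(\be_l-\be_k)=\bsi(B).
\]
So $\beta_B=0$ unless $\bsi(B)=\la$, that is, unless $B=A+\diag(\la-\bsi(A))$. For this $B$ a suitable sequence exists: let $P_{kl}$ move the positions with $(y_p,x_p)=(k,l)$, and let $Q_{lk}$ move those with $(y_p,x_p)=(l,k)$.
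\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2) and (3)]
By Lemma \ref{tri}, the $\ttm^{(A,\la)}$ with $\la\ge\bsi(A)$ are related to the $\lr B$ by an invertible triangular matrix. So they form a basis of $L_\eta$, and Lemma \ref{local} gives $\zeta_r(\U_\eta)=L_\eta$. By Lemma \ref{interp}(2), the union of the $L_\eta$ is $\V(\iy,r)$, and the first family in (2) is a basis.

For $A\in\Xi^\pm(\eta)$ and $\bj\in\mbn^\eta$, we have $\zeta_r(E^{(A^+)}K^\bj F^{(A^-)})=\sum_\la v^{\la\cdot\bj}\ttm^{(A,\la)}$. Modulo the $\lr B$ with $B\prec A$, this equals
\[
v^{\bsi(A)\cdot\bj}\sum_{\nu\in\mbn^\eta,\ |\nu|\le r-|A|}v^{\nu\cdot\bj}\,\gamma_{A,\nu}\lr{A+\diag(\nu)},
\]
with nonzero scalars $\gamma_{A,\nu}$ independent of $\bj$. By Lemma \ref{interp}(1), the members of the second family supported in $\eta$ form a basis of $L_\eta$. Letting $\eta$ grow proves (2).

If $B\in\Xi(\eta,r)$, then $[B]=\lr B\in\U(\iy,r)$. Every $\lr B$ lies in $\widehat\bK(\iy,r)$, because its terms have distinct row sums. Finally, $\sum_{k\in\mbz}[rE_{0,k}]$ belongs to $\bS(\iy,r)$, but not to $\widehat\bK(\iy,r)$, since all its terms have row sums $r\be_0$. This proves (3).
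\end{proof}

\begin{Rem}
Lemma \ref{tri} also shows that, when $\la\not\ge\bsi(A)$, the expansion of $\ttm^{(A,\la)}$ in the basis $\{\ttm^{(B,\mu)}\mid\mu\ge\bsi(B)\}$ of $L_\eta$ involves only matrices $B\prec A$. For $\eta=[-n,n-1]$ the $1_\la$ are the idempotents $\mathbf h_{\la,n}$ of \cite{DF}, and this is the supplementary assertion of \cite[Theorem 4.7]{DF}.
\end{Rem}

In \cite[Theorem 5.4]{DF} the realization is stated as a commutative square, one side of which is the BLM realization of $\U$ itself. On generators that square is \eqref{gens}. For completeness we construct the rest of it from the finite rank theorem of \cite[\S\S4--5]{BLM}, which has not been used so far and which says the following.

Consider integer $\eta\times\eta$ matrices with nonnegative off-diagonal entries. For such $B,C,D$ and large $p$, the coefficient of $[D+pI]$ in $[B+pI][C+pI]$ is a polynomial in $v^{-p}$ over $\mbq(v)$. The values of these polynomials at $1$ are the structure constants of an algebra $\bK(\eta)$ with basis $\{[B]\}$. Complete it by allowing sums with finitely many terms for each value of $\ro$ and each value of $\co$. Then the elements
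\[
A(\bj)_\eta=\sum_{\la\in\mbz^\eta}v^{\la\cdot\bj}[A+\diag(\la)]\qquad(A\in\Xi^\pm(\eta),\ \bj\in\mbz^\eta)
\]
form a basis of a subalgebra. It is isomorphic to quantum $\gl_\eta$, with $E_i,F_i,K^\bj$ corresponding to $E_{i,i+1}(\bz)_\eta$, $E_{i+1,i}(\bz)_\eta$, $0(\bj)_\eta$, and $A(\bj)_\eta$ acts on $\Og_\eta^{\ot s}$ as $A(\bj,s)$ for all $s$.

\begin{Coro}
The $\bK(\eta)$ form an increasing family of algebras, with union $\bK(\iy)$. The elements $A(\bj)=\sum_{\la\in\mbz^\iy}v^{\la\cdot\bj}[A+\diag(\la)]$ form a basis of a subalgebra $\V(\iy)$ of the completion of $\bK(\iy)$. The same assignment of generators gives $\U\cong\V(\iy)$, and under this isomorphism $\zeta_r(A(\bj))=A(\bj,r)$.
\end{Coro}

\begin{proof}
Equation \eqref{loc} holds for all $z\in\Og_\eta^{\ot|B|}$, by Hecke linearity. So adding the same diagonal entries outside $\eta$ to all matrices does not change structure constants. This property passes to the stabilized constants. It gives the first assertion, and it shows that $[B]\mapsto\sum_\delta[B+\diag(\delta)]$, with $\delta\in\mbz^\iy$ vanishing on $\eta$, embeds the completion of $\bK(\eta)$ in that of $\bK(\iy)$. This embedding sends $A(\bj)_\eta$ to $A(\bj)$. Passing to the direct limit gives $\U\cong\V(\iy)$, and Lemma \ref{local} gives the last formula.
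\end{proof}

\section{Polynomial representations of $\U(\iy)$}

A \emph{weight module} for $\U$ is a direct sum of spaces $M_\la$ on which each $K_i$ acts by $v^{\la_i}$, where $\la$ is any sequence of integers. It is \emph{polynomial} if all its weights lie in $\mbn^\iy$, and \emph{of degree $r$} if they lie in $\La(\iy,r)$. A polynomial module is the direct sum of submodules of degrees $0,1,2,\dots$, and $\U$ acts trivially in degree $0$.

Here we use that $\bH$ is semisimple, and that its simple right modules are the Specht modules $S^\mu$ for the partitions $\mu$ of $r$ \cite{DJ87}. The Weyl modules of \cite[8.4]{DF} are
\[
W(\iy,\mu)=\Hom_{\bH}(S^\mu,\Og^{\ot r})\cong\Og^{\ot r}\ot_{\bH}\Hom_{\bH}(S^\mu,\bH).
\]
Let $W(\iy,\emptyset)$ be the trivial module, and put $\varpi=\be_1+\dots+\be_r$. Theorem \ref{main} and the Schur functor argument of \cite[Ch.~6]{Gr} now give \cite[Theorems 8.8 and 9.3]{DF}.

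\begin{Thm}
$(1)$ The functor $N\mapsto\Og^{\ot r}\ot_{\bH}N$ is an equivalence from left $\bH$-modules to polynomial $\U$-modules of degree $r$. Hence polynomial modules are completely reducible, and the $W(\iy,\mu)$, for all partitions $\mu$, are the irreducible ones, without repetition.

$(2)$ The irreducible weight modules which factor through $\U(\iy,r)$ are the $W(\iy,\mu)$ with $|\mu|\le r$.

$(3)$ If $\mu\ne\emptyset$, then $W(\iy,\mu)$ has no highest weight vector.
\end{Thm}

\begin{proof}
By \eqref{pt} and the relations $p_{(r+1)\be_i}=0$, a weight module is killed by $J_r$ exactly when all its weights lie in $\mbn^\iy$ and satisfy $|\la|\le r$. So (2) follows from (1) and Theorem \ref{main}(1).

Write $\bK=\bK(\iy,r)$. By Theorem \ref{main}, a module $M$ of degree $r$ is a $\bK$-module, and $[\diag(\la)]$ acts as the projection onto $M_\la$. Conversely, $\bK$ is a left ideal of $\bS(\iy,r)$. So a $\bK$-module with $M=\bK M$ becomes a $\U$-module of degree $r$ on setting $um=(\zeta_r(u)[\diag(\la)])m$ for $m\in[\diag(\la)]M$. These constructions are mutually inverse.

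Let $e=[\diag(\varpi)]$. Since $T_\varpi$ is free of rank one over $\bH$, we have $e\bK e\cong\bH$ and $\bK e\cong\Og^{\ot r}$. Each $T_\la$ is cyclic, hence isomorphic to a direct summand of $T_\varpi$. Therefore $\bK=\bK e\bK$. The kernel and cokernel of $\bK e\ot_{\bH}eM\to M$ are killed by $e$, hence by $\bK$, and so they vanish. Thus $M\mapsto eM$ is inverse to the functor in (1).

For (3), let $m\ne0$ have weight $\la\ne\bz$, and let $i$ be the least index with $\la_i>0$. Then $F_{i-1}m=0$, so $F_{i-1}E_{i-1}m=[\la_i]m\ne0$.
\end{proof}

\end{document}
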